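\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Field reversal in the MHD boundary layer]
{Field reversal and the solvability of the 2D MHD boundary layer equations without resistivity in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
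The two-dimensional MHD boundary layer equations without resistivity are known to be locally well-posed in Sobolev spaces when the tangential magnetic field vanishes nowhere. We allow this field to vanish and change sign inside the layer. The nonlinear problem is shown to be locally well-posed in Sobolev spaces if, at each zero of the field, the velocity shear is larger in modulus than the magnetic shear. No monotonicity is needed elsewhere. This threshold is sharp. If the velocity shear at a zero is non-zero and smaller than the magnetic shear, the linearization around a shear layer is ill-posed with any loss of derivatives. The growth rate at tangential frequency $k$ is of order $|k|^{2/3}$, the largest order that a shear layer can produce.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper is about the magnetohydrodynamic (MHD) boundary layer system without resistivity on $\Omega=\T\times\R_+$:
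\begin{equation}\label{BL}
\begin{cases}
\p_tu+u\p_xu+v\p_yu+\p_xp-\p_y^2u-b_1\p_xb_1-b_2\p_yb_1=0,\\
\p_tb_1+u\p_xb_1+v\p_yb_1-b_1\p_xu-b_2\p_yu=0,\\
\p_xu+\p_yv=0,\qquad \p_xb_1+\p_yb_2=0,\\
(u,v,b_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u,b_1)=(U,B)(t,x),\\
(u,b_1)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
The unknowns are the velocity $(u,v)$ and the magnetic field $(b_1,b_2)$. The outflow $(U,B,\p_xp)(t,x)$ is given and smooth, and it obeys
\begin{equation}\label{Bern}
\p_tU+U\p_xU+\p_xp=B\p_xB,\qquad \p_tB+U\p_xB=B\p_xU .
\end{equation}
A derivation can be found in \cite[Appendix A]{LWXY}.

We begin with some background. Without a magnetic field, \eqref{BL} is the Prandtl system. It is locally well-posed under Oleinik's condition $\p_yu>0$, see \cite{OS} and, for energy methods in Sobolev spaces, \cite{AWXY,MW}. Certain degenerate critical points were recently admitted in \cite{ZhW}. At a non-degenerate critical point, G\'erard-Varet and Dormy \cite{GD} found an instability with growth rate $|k|^{1/2}$. The matching well-posedness theory in the Gevrey class $2$ is in \cite{DG,LMY}.

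For the MHD layer with viscosity and resistivity, Liu, Xie and Yang \cite{LXY1} showed that a nowhere vanishing tangential field can replace monotonicity; see also \cite{GP}. Liu, Wang, Xie and Yang \cite[Theorem 1.1]{LWXY} proved the corresponding theorem for \eqref{BL}, assuming $b_0\ge\delta_0>0$. Later Sobolev results, such as \cite{LX} without viscosity and \cite{LXuY} for global solutions, keep a non-vanishing field. Without a structural assumption, the resistive system is well-posed in the Gevrey class $3/2$, see \cite{LY}. On the negative side, the instability of \cite{GD} survives if the field has a zero of order at least two at a non-degenerate critical point of the velocity \cite{LXY2,LWXY}. This was extended to three dimensions in \cite{ZW}. As far as we know, neither the Sobolev well-posedness results nor the ill-posedness results cover a simple zero, which is the way a field generically reverses.

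Our first result removes the lower bound on the field.

\begin{thm}\label{T1}
Let the initial data in \eqref{BL} be smooth and compatible. Assume that
\begin{equation}\label{H1}
b_0(x,0)\ne0\quad\text{and}\quad B(0,x)\neq0\qquad\text{for all }x\in\T,
\end{equation}
and that
\begin{equation}\label{H2}
|\p_yb_0|<|\p_yu_0|\qquad\text{at every point where }b_0=0 .
\end{equation}
Then there is $T>0$ such that \eqref{BL} has a unique smooth solution on $[0,T]$. Conditions \eqref{H1} and \eqref{H2} remain true for $(u,b_1)(t)$, $0\le t\le T$.
\end{thm}

Theorem \ref{T3} below specifies the function spaces and also covers data of finite Sobolev regularity. If $b_0\ge\delta_0$, then \eqref{H1} holds and \eqref{H2} is empty, so we recover \cite[Theorem 1.1]{LWXY}. In general the zero set of $b_0$ need not be a curve, and the field lines may form islands. The sign of $\p_yu_0$ may differ between components of the zero set, and away from that set $u_0$ is subject to no structural condition.

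Our second result concerns the opposite inequality. Take a constant outflow $(U_0,B_0)$ and a shear layer $(u_s(t,y),0,b_s(y),0)$, where $\p_tu_s=\p_y^2u_s$, $u_s|_{y=0}=0$ and $u_s|_{t=0}=U_s$. We assume that, for some $\alpha>0$, the functions $u_s-U_0$ and $b_s-B_0$ and all their derivatives are $O(e^{-\alpha y})$ for $0\le t\le1$. For perturbations proportional to $e^{ikx}$ the linearized system is
\begin{equation}\label{LIN}
\begin{cases}
(\p_t+iku_s)u+v\p_yu_s-\p_y^2u-ikb_sb_1-b_2b_s'=0,\\
(\p_t+iku_s)b_1+vb_s'-ikb_su-b_2\p_yu_s=0,\\
(v,b_2)=-ik\int_0^y(u,b_1)\,dy',\qquad u|_{y=0}=0 .
\end{cases}
\end{equation}
For fixed $k$ this is a bounded perturbation, in $e^{-\alpha y/2}L^2(\R_+)$, of the system $\p_t(u,b_1)=(\p_y^2u,0)$. It therefore has a solution operator $\mathcal T_k(t,s)$ acting on $(u,b_1)$. Put $\|f\|_{W^{j,\infty}_\alpha}=\|e^{\alpha y}f\|_{W^{j,\infty}}$, and let $\|\mathcal T_k(t,s)\|_j$ be the operator norm from $W^{j,\infty}_\alpha$ to $L^2(\R_+)$.

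\begin{thm}\label{T2}
Suppose that for some $a>0$
\begin{equation}\label{H3}
b_s(a)=0,\qquad 0<|U_s'(a)|<|b_s'(a)| .
\end{equation}
Then there is $\sigma>0$ such that, for all $\delta\in(0,1]$, $\mu\ge0$ and $j\in\mathbb N$,
\begin{equation}\label{ILL}
\sup_{k\ne0}\ \sup_{0\le s\le t\le\delta}|k|^{-\mu}e^{-\sigma(t-s)|k|^{2/3}}\|\mathcal T_k(t,s)\|_j=+\infty .
\end{equation}
The exponent $2/3$ cannot be increased: every shear layer as above, whether or not it obeys \eqref{H3}, satisfies
\begin{equation}\label{UP}
\|\mathcal T_k(t,s)\|_0\le C|k|^3e^{C(t-s)|k|^{2/3}},\qquad k\neq0,\quad 0\le s\le t\le1 .
\end{equation}
\end{thm}

\begin{rem}
The instability in \cite[Theorem 1.2]{LWXY} requires $b_s(a)=b_s'(a)=U_s'(a)=0$. It has rate $|k|^{1/2}$ and is proved for a loss $\mu<1/4$. Condition \eqref{H3} is stable under $C^1$ perturbations, the rate is $|k|^{2/3}$, and the loss is arbitrary. Moreover $U_s$ may be strictly increasing, so a reversing field can destabilize a layer that satisfies Oleinik's condition.
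\end{rem}

\begin{rem}
The two theorems show that the constant $1$ in \eqref{H2} cannot be improved, with ill-posedness understood in the linear sense of \cite{GD,LWXY}. We do not treat zeros with $|\p_yb_0|=|\p_yu_0|$ or $\p_yu_0=0$, nor zeros on the wall. We have not tried to minimize the Sobolev index, which is larger than in \cite[Theorem 3.1]{LWXY}.
\end{rem}

The same threshold is known in plasma physics for the resistive tearing mode, which disappears when the flow shear exceeds the magnetic shear \cite{CM}. A destabilizing role of viscosity in that problem was found numerically in \cite{ER} and by formal asymptotics in \cite{SL}.

The method of \cite{LWXY} uses the magnetic flux as a coordinate, which is impossible across a reversal. We use Lagrangian coordinates instead, as in \cite{VS} for the Prandtl system and \cite{AZ} for non-resistive MHD. The resulting displacement variable is a relative of the auxiliary functions in \cite{DG,LMY}. The main new step is the estimate near the zeros. The two Alfv\'en waves travel with speeds $u\pm b_1$, and \eqref{H2} says that both speeds are sheared in the same direction. We conjugate the linearized operator by $\p_y+\kappa$, with $\kappa$ of order $1/3$, which cancels its worst term. One bounded Fourier weight then produces damping for both waves. Weights of this kind go back to Alinhac \cite{Al} and are standard for Couette flow \cite{BGM}. Different mechanisms in different regions were combined for the Prandtl system in \cite{KMVW}. The last step in the proof of Theorem \ref{T2} is the Duhamel argument of \cite{GD}, applied to a high order approximation in the manner of \cite{Gr}.

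Section 2 reduces \eqref{BL} to a scalar equation. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. The Appendix contains the proof of a commutator lemma.

\section{Reformulation of the system}

By \eqref{H1} and the far-field condition, the zero set of $b_0$ is a compact subset of $\{y>0\}$. Choose a smooth compactly supported function $0\le\vartheta_0(y)\le1$ that equals $1$ near this set. We label fluid particles by
\[
\xi=x,\qquad \theta=\int_0^yJ(x,y')\,dy',\qquad\text{where }J=\vartheta_0+(1-\vartheta_0)|b_0| .
\]
The function $J$ is bounded above and away from zero. If $b_0>0$ one may take $\vartheta_0=0$, and then $\theta$ is the initial flux coordinate of \cite{LWXY}. From now on the data are regarded as functions of $(\xi,\theta)\in\Omega$. With $\psi_0=\int_0^yb_0\,dy'$ and $\{f,g\}=f_\xi g_\theta-f_\theta g_\xi$, define the time independent vector field
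\[
Zf=J\{f,\psi_0\}=b_0\p_\xi f-J\p_\xi\psi_0\,\p_\theta f .
\]
It is tangent to $\{\theta=0\}$. Its coefficients are bounded, because $\p_\theta\psi_0=b_0/J$ is constant for large $\theta$.

Let $\Phi=(X,Y)(t,\xi,\theta)$ be the position of the particle with label $(\xi,\theta)$. Incompressibility gives $\{X,Y\}=1/J$, and hence
\[
(f_xg_y-f_yg_x)\circ\Phi=J\{f\circ\Phi,g\circ\Phi\}.
\]
The flux $\psi=\int_0^yb_1\,dy'$ is transported by the flow, so $\psi\circ\Phi=\psi_0$. Consequently $b_1\p_x+b_2\p_y$ becomes $Z$, and $\p_y$ becomes
\[
N=N_X=J\{X,\cdot\}=J(X_\xi\p_\theta-X_\theta\p_\xi).
\]
Since $u\circ\Phi=X_t$ and $b_1\circ\Phi=ZX$, the system reduces to
\begin{equation}\label{X}
\begin{gathered}
\cf(X):=X_{tt}-Z^2X-N_X^2X_t+p_x(t,X)=0,\\
X|_{\theta=0}=\xi,\qquad (X,X_t)|_{t=0}=(\xi,u_0).
\end{gathered}
\end{equation}
Here $X-\xi$ is periodic in $\xi$.

Conversely, let $X$ be any regular function with $X|_{\theta=0}=\xi$ and $1/2\le X_\xi\le C$. In the variables $(X,\theta)$ we have $N=JX_\xi\p_\theta$. Thus the problem $NY=1$, $Y|_{\theta=0}=0$ has a unique solution, and $\Phi=(X,Y)$ is a diffeomorphism of $\overline\Omega$ with Jacobian $1/J$. Set
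\begin{equation}\label{back}
(u,v)=\Phi_t\circ\Phi^{-1},\qquad \psi=\psi_0\circ\Phi^{-1},\qquad (b_1,b_2)=(\p_y\psi,-\p_x\psi).
\end{equation}
The divergence constraints and the wall conditions in \eqref{BL} hold. The second equation of \eqref{BL} is the $y$-derivative of the transport equation for $\psi$, and the first is equivalent to $\cf(X)=0$.

Let $\Xi(t,\xi)$ be the flow of $U$. By \eqref{Bern},
\begin{equation}\label{Xi}
B(t,\Xi)=B(0,\xi)\Xi_\xi,\qquad \Xi_{tt}-(B(0,\xi)\p_\xi)^2\Xi+p_x(t,\Xi)=0 .
\end{equation}
So the far-field conditions hold if $X-\Xi$ and its first derivatives vanish as $\theta\to\infty$.

The viscous term $\mathcal C(X)=N_X^2X_t$ is a cubic form in $X$. With $\Gamma=[N,\p_t]=J\{\cdot,X_t\}$, its differential is
\begin{equation}\label{dC}
\mathcal C'(X)\chi=N^2\chi_t+N\Gamma\chi+J\{\chi,NX_t\}.
\end{equation}
The last term is of first order in $\chi$. For $0\le\ep\le1$ we put $Z_1=Z$, $Z_2=\ep\p_\xi$ and
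\begin{equation}\label{L}
\cl=\p_t^2-Z_1^2-Z_2^2-N(N\p_t+\Gamma).
\end{equation}
For $\ep=0$ this is the linearization of $\cf$ up to terms of order at most one. The field $Z_2$ will be used to construct solutions.

\section{Well-posedness of Solutions}

Let $\Omega_t=(0,t)\times\Omega$, with $t\le1$ throughout. The \emph{order} of $\p^\gamma=\p_t^{\gamma_0}\p_\xi^{\gamma_1}\p_\theta^{\gamma_2}$ is $|\gamma|=2\gamma_0+\gamma_1+\gamma_2$. We write $\|\cdot\|$ for the spatial $L^2$ norm, and
\[
\|f\|_{l,t}^2=\sum_{|\gamma|\le l}\|\p^\gamma f\|_{L^2(\Omega_t)}^2,\qquad |f|_{l,t}=\max_{|\gamma|\le l}\|\p^\gamma f\|_{L^\infty(\Omega_t)} .
\]
Let $\ch^l$ be the space with norm $\|\cdot\|_{l,t}$. Let $\ch^l_0$ be the subspace of functions whose extension by zero to negative times is still in $\ch^l$. If $w(0)=0$ and $w_t\in\ch_0^l$, then integration in time and the embedding $H^2\subset L^\infty$ give
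\begin{equation}\label{emb}
|w_t|_{l-4,t}\le C\sqrt t\,\|w_t\|_{l,t},\qquad \|w\|_{l,t}^2\le t\int_0^t\|w_t\|_{l,s}^2\,ds .
\end{equation}

We also need some notation on $\T\times\R$. Functions of the frequency $\zeta=(k,\eta)\in\R^2$ are identified with Fourier multipliers. A \emph{weight} is a positive function with $\varpi(\zeta)\le C(1+|\zeta-\zeta'|)^n\varpi(\zeta')$ for some $C$ and $n$. Sums, products and quotients of weights are weights. For an operator $S$, we write $S=\co(\varpi)$ if $\|\varpi'Sf\|\lesssim\|\varpi'\varpi f\|$ for weights $\varpi'$. The next lemma is proved in the Appendix.

\begin{lem}\label{Lcom}
Let $a$ be a sufficiently smooth function with compact support, and let $\mathfrak m\in C^2(\R^2)$. Then multiplication by $a$ is $\co(1)$, and
\[
|\nabla\mathfrak m|\le\varpi\ \Longrightarrow\ [\mathfrak m,a]=\co(\varpi),\qquad
|\nabla^2\mathfrak m|\le\varpi\ \Longrightarrow\ [\mathfrak m,a]=-i\nabla a\cdot\nabla\mathfrak m+\co(\varpi).
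\]
The bounds depend only on the constants $(C,n)$ of the weights, on the support of $a$, and on finitely many of its derivatives.
\end{lem}

Only finitely many weights will occur, and their exponents $n$ are absolute. Hence the linear estimates below involve a fixed number of derivatives of the coefficients. We let $r$ be an absolute constant large enough for all of them, and put $m_0=2r+16$.

Let $X_j$ be the value of $\p_t^jX|_{t=0}$ computed formally from \eqref{X}. The data are \emph{compatible up to order $n$} if $X_j|_{\theta=0}=0$ for $1\le j\le n$. These are the usual conditions $\p_t^ju(0,x,0)=0$ for $j<n$.

\begin{thm}[Local existence]\label{T3}
Let $m\ge m_0$ be an even integer, or $m=\infty$. Assume \eqref{H1} and \eqref{H2}. Assume also that $u_0-U(0,\xi)$ and $b_0-B(0,\xi)$ belong to $H^{3m}(\Omega)$ as functions of $(\xi,\theta)$, and that the data are compatible up to order $m/2+2$. Then there is $T>0$ such that \eqref{X} has a unique solution with
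\[
X_t-\Xi_t\in\ch^m(\Omega_T).
\]
This solution satisfies \eqref{adm} below.
\end{thm}

The regularity assumption holds for $m=\infty$ if, for instance, $u_0-U(0,x)$ and $b_0-B(0,x)$ and all their $(x,y)$-derivatives decay faster than any power of $y$.

Split the zero set of $b_0$ according to the sign of $\p_yu_0$. By \eqref{H1} and \eqref{H2}, there are disjoint compact sets $\mathcal K_\pm\subset\{\theta>0\}$, a smooth partition of unity $1=\varphi_0+\varphi_++\varphi_-$ with $\supp\varphi_\pm$ in the interior of $\mathcal K_\pm$, and $c_0>0$, such that
\[
|b_0|\ge3c_0\ \text{ on }\supp\varphi_0,\qquad \pm\p_yu_0-|\p_yb_0|\ge3c_0\ \text{ on }\mathcal K_\pm .
\]
We call $X$ \emph{admissible} on a time interval if $X|_{\theta=0}=\xi$, if $X-\xi$ is bounded in $C^r$ as a function of $(t,\xi,\theta)$, and if
\begin{equation}\label{adm}
X_\xi\ge\tfrac12,\qquad |ZX|\ge c_0\ \text{ on }\supp\varphi_0,\qquad \pm NX_t-|NZX|-|NX_\xi|\ge c_0\ \text{ on }\mathcal K_\pm .
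\end{equation}
For the initial data in \eqref{X}, these inequalities hold at $t=0$ with $1$ and $3c_0$ in place of $\frac12$ and $c_0$.

\subsection{Construction of approximate solutions}

Until the end of Section \ref{Sproof} we take $m$ finite. Put $n=m/2+2$ and $\Xi_j=\p_t^j\Xi|_{t=0}$. The function $J$ and the coefficients of $Z$ have $3m-4$ bounded derivatives. Subtracting \eqref{Xi} from \eqref{X} and using induction, we find $X_j-\Xi_j\in H^{3m-2j-2}$ for $1\le j\le n$. Let $\vartheta_1(\theta)$ be smooth, equal to $0$ near $\theta=0$ and to $1$ for $\theta\ge1$. Define
\[
X^a=\xi+\vartheta_1(\Xi-\xi)+\sum_{j=1}^n\frac{t^j}{j!}(X_j-\vartheta_1\Xi_j).
\]
Then $X^a|_{\theta=0}=\xi$ and $X^a_t-\Xi_t\in\ch^{m+6}$. The derivatives of $X^a-\xi$ and $X^a_t$ of order at most $m+4$ are bounded. Also $\cf(X^a)\in\ch_0^{m+2}$, by \eqref{Xi} and because $X^a$ has the Taylor coefficients $X_j$ for $j\le n$.

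For $\ep,\nu\in(0,1]$ we look for $X=X^a+w$ with
\begin{equation}\label{reg}
\cf(X^a+w)=\ep^2w_{\xi\xi}+\nu w_{t\xi\xi},\qquad w|_{\theta=0}=0,\qquad w(0)=0,\qquad w_t\in\ch_0^{m+4}.
\end{equation}
This equation can be written as
\begin{equation}\label{reg2}
(\p_t-N_X^2-\nu\p_\xi^2)w_t=g,
\end{equation}
where
\[
g=Z^2w+\ep^2w_{\xi\xi}+(N_X^2-N_{X^a}^2)X^a_t-p_x(t,X)+p_x(t,X^a)-\cf(X^a).
\]
We work on intervals $[0,t]\subset[0,T_1]$ on which
\begin{equation}\label{boot}
|w_t|_{m-4,t}\le1 .
\end{equation}
The time $T_1$ is fixed, independently of $\ep$ and $\nu$, so small that \eqref{boot} implies \eqref{adm} with strict inequalities and a fixed margin.

We use the standard $L^2$ theory of parabolic equations \cite{LSU,LM}. If $\mathsf A$ is a uniformly elliptic second order operator with bounded Lipschitz coefficients, then $\p_t-\mathsf A$ is an isomorphism from $\{f\in\ch_0^2:f|_{\theta=0}=0\}$ onto $L^2(\Omega_t)$, and
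\begin{equation}\label{par}
\|f\|_{2,t}\le C\|(\p_t-\mathsf A)f\|_{0,t}
\end{equation}
uniformly in $t\le1$. For more regular coefficients, a right side in $\ch_0^{l-2}$ gives a solution in $\ch_0^l$ ($l$ even).

The operator $N_X^2+\nu\p_\xi^2$ is uniformly elliptic. Its coefficients and $g$ depend on the unknown $w_t$ only through $w=\int_0^tw_t$ and the first two spatial derivatives of $w$. By \eqref{emb}, the contraction principle gives a local solution of \eqref{reg}. This solution can be continued as long as \eqref{boot} holds and $\|w_t\|_{m+4,t}$ stays bounded.

We will use the following observation on products. Apply a derivative of order at most $m+2$ to \eqref{reg2}. Apart from a derivative of $\cf(X^a)$, each resulting term is a bounded function times a product of derivatives of $w$ and $w_t$ whose orders add up to at most $m+6$. All factors but one have order at most $m/2+3\le m-4$. Under \eqref{boot}, the $L^2$ norm of the term is therefore bounded by that of its factor of highest order.

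\subsection{$L^2$-estimate near the zeros of the field}

In this subsection we work in Eulerian variables $(x,y)\in\T\times\R$. Consider vector fields
\[
D=\p_t+u\p_x+v\p_y,\qquad Z_j=\beta_j\p_x+\tilde\beta_j\p_y\quad(j=1,2).
\]
The real functions $u,v,\beta_j,\tilde\beta_j$ are supported in a fixed compact set and have sufficiently many bounded derivatives. Put $\beta=(\beta_1,\beta_2)$, and $V'=[\p_y,V]$ for a vector field $V$. The operator \eqref{L} takes the form
\[
\cl=D^2-Z_1^2-Z_2^2-\p_y(\p_yD+D').
\]
For a constant $K\ge1$ put $\ell=(Ke^{\pi K})^3$, and define
\begin{gather*}
\Lambda=(\ell^2+k^2+\eta^2)^{1/2},\qquad \kappa=\Lambda^{1/3},\qquad \rho=(\kappa^2+\eta^2)^{1/2},\qquad \omega=\frac{\kappa^2}{\rho},\\
\phi=\frac k\Lambda\arctan\frac\eta\kappa,\qquad W=\kappa e^{K\phi}.
\end{gather*}

\begin{lem}\label{Lin}
Let $\chi$ be supported in a compact set $\mathcal S$ of space-time, with $\p_t^i\chi\in L^2_tH^{4-i}$ for $i\le2$. Suppose that, for some $d>0$ and each $t$,
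\begin{equation}\label{loc}
[D,Z_1]=[D,Z_2]=0\qquad\text{and}\qquad \p_yu-|\p_y\beta|\ge c_0
\end{equation}
at all points within distance $d$ of the section $\mathcal S_t$. If $K$ is large enough, there are non-negative functions $E(t)$ and $\mathcal D(t)$ such that
\begin{gather}
\frac{dE}{dt}+\frac12\mathcal D\le C\big(E+\|\rho^{-1}\cl\chi\|^2\big),\label{in1}\\
\|\chi\|^2+\|\rho^{-1}\nabla\chi\|^2\le CE,\qquad E\le C\big(\|\chi\|_{H^1}^2+\|D\chi\|^2\big),\label{in2}\\
\|D\chi\|^2\le\delta\mathcal D+C_\delta E\quad\text{for every }\delta>0,\label{in3}\\
Z_1\chi=g_0+\p_yg_1\quad\text{with}\quad\|g_0\|^2+\|g_1\|^2\le CE.\label{in4}
\end{gather}
The choice of $K$ and the constants depend only on $c_0$, $d$ and the bounds on the coefficients.
\end{lem}

\begin{proof}
In Steps I--III, constants and symbols $\co$ without a subscript $K$ are independent of $K$.

\textbf{Step I. The symbols.} We have
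\begin{equation}\label{s1}
1\le\kappa\le\rho\le2\kappa^3,\qquad \omega\le\kappa,\qquad \rho^2\le2\eta^2+\omega^2 .
\end{equation}
The last inequality follows from $\kappa^2=\omega\rho\le(\omega^2+\rho^2)/2$. Next, $|\nabla\kappa|\le\kappa/\Lambda$ and $|\nabla\rho|\le2$, so $\kappa$ and $\rho$ are weights, uniformly in $K$. From $d\arctan(\eta/\kappa)=\rho^{-2}(\kappa\,d\eta-\eta\,d\kappa)$ we get
\[
\p_k\phi=O(\Lambda^{-1}),\qquad \p_\eta\phi=\frac{k\kappa}{\Lambda\rho^2}+O(\Lambda^{-1}),\qquad |\nabla^2\phi|\le C(\kappa\rho^{-3}+\Lambda^{-2}).
\]
In particular $|\nabla\phi|\le C/\rho\le C\ell^{-1/3}$. If $|\zeta-\zeta'|\le e^{\pi K}$, it follows that $K|\phi(\zeta)-\phi(\zeta')|\le C$. Otherwise $e^{K|\phi(\zeta)-\phi(\zeta')|}\le e^{\pi K}\le|\zeta-\zeta'|$. Hence $W$ is also a weight \emph{uniformly in $K$}.

Using $k^2=\Lambda^2-\ell^2-\eta^2$, $\Lambda\kappa\rho^{-2}=\omega^2$ and $\Lambda\kappa\rho^{-3}\le\omega$, we obtain
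\begin{gather*}
|k\p_\eta W-K\omega^2W|+|k\p_kW|+|\eta\p_kW|+|\eta\p_\eta W|\le C_KW,\\
|\nabla W|\le C_KW/\rho,\qquad \Lambda|\nabla^2W|\le C_K(1+\omega)W .
\end{gather*}
Let $V$ be one of $D,Z_1,Z_2$, and let $a$ be its coefficient of $\p_x$. Lemma \ref{Lcom} gives
\begin{equation}\label{ghost}
[\kappa,V]=\co(\kappa),\qquad[\kappa^2,V]=\co(\kappa^2),\qquad WV=VW+K(\p_ya)\,\omega^2W+\co_K\big((1+\omega)W\big).
\end{equation}

\textbf{Step II. Conjugation.} Let $A=\kappa+\p_y$, whose symbol has modulus $\rho$. Define
\[
G=A^{-1}\chi,\qquad P=DG,\qquad Q_j=Z_jG,\qquad R=\kappa^2G,\qquad \bz=(P,Q_1,Q_2,R),
\]
and set $E=\|W\bz\|^2$ and $\mathcal D=\|\rho WP\|^2$. For $V$ as above, put
\[
V^\sharp=[A,V]=V'+[\kappa,V]=\co(\kappa^3).
\]
Then $[V,V^\sharp]=\co(\kappa^4)$. Indeed, $[V,V']$ is a spatial vector field. In $[V,[\kappa,V]]$ the spatial part of $V$ is $\co(\kappa^3)$, while $\p_t$ only differentiates coefficients. Now we have the identities
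\begin{align*}
V^2A&=AV^2-2V^\sharp V-[V,V^\sharp],\\
(\p_yD+D')A&=A\p_yD-[\p_y,D']-\p_y[\kappa,D]+D'\kappa=A\p_yD+\co(\kappa^4).
\end{align*}
In the second one, the terms $-\p_yD'$ and $D'\p_y$ have cancelled to leading order. This cancellation is the reason for introducing $A$. Since $\chi=AG$, we arrive at
\begin{equation}\label{sys}
\begin{cases}
DP-Z_1Q_1-Z_2Q_2-\p_y^2P=H,\\
DQ_j-Z_jP=[D,Z_j]G,\qquad j=1,2,\\
DR=\kappa^2P+\co(1)R,
\end{cases}
\end{equation}
where $AH=\cl\chi+\co(\kappa^3)(P,Q_1,Q_2)+\co(\rho\kappa^4)G$. Now $\kappa^3\le\omega\rho^2$ and $\rho\kappa^4=\omega\rho^2\kappa^2$. As $W$ is a weight uniformly in $K$, we get
\begin{equation}\label{Hest}
\|\rho^{-1}WH\|=\|\rho^{-2}WAH\|\le C\|\omega W\bz\|+C_K\|\rho^{-1}\cl\chi\| .
\end{equation}

The functions $G$, $\p_tG$ and $R$ are not supported in $\mathcal S$, but they are regular away from it. The derivatives of order $j$ of the symbols $A^{-1}$ and $\kappa^2A^{-1}$ are bounded by $C_{K,j}\Lambda^{(1-j)/3}$. So their convolution kernels are smooth and rapidly decreasing away from the origin. On the set of points at distance at least $d/2$ from $\mathcal S_t$, the $H^3$ norms of $G$, $\p_tG$ and $R$ are therefore at most
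\[
C_K\big(\|\chi\|_{H^{-2}}+\|\p_t\chi\|_{H^{-2}}\big)\le C_K(\|G\|+\|P\|)\le C_KE^{1/2}.
\]
At a fixed time, let $\vartheta$ be a smooth function, with derivatives bounded in terms of $d$, that vanishes within distance $d/2$ of $\mathcal S_t$ and equals $1$ beyond distance $d$. The preceding bound and \eqref{loc} give
\[
\|\vartheta\bz\|_{H^1}+\|[D,Z_j]G\|_{H^1}\le C_KE^{1/2}.
\]
Also $\omega W\le C_K(1+|\zeta|)$, and $[\omega W,\vartheta]=\co_K(W)$ by Lemma \ref{Lcom} applied to $1-\vartheta$. Hence
\begin{equation}\label{tail}
\|\vartheta\omega W\bz\|+\|W[D,Z_j]G\|\le C_KE^{1/2}.
\end{equation}

\textbf{Step III. The energy inequality.} Apply $W$ to \eqref{sys}, use \eqref{ghost}, and take the real $L^2$ product with $W\bz$. After integration by parts, the first order terms give $\frac12\frac{dE}{dt}+O(E)$. The terms with the factor $K$ in \eqref{ghost} give $K\langle\mathsf S\omega^2W\bz,W\bz\rangle$, where
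\[
\mathsf S=\begin{pmatrix}\p_yu&-\p_y\beta_1&-\p_y\beta_2&0\\-\p_y\beta_1&\p_yu&0&0\\-\p_y\beta_2&0&\p_yu&0\\0&0&0&\p_yu\end{pmatrix}.
\]
The lowest eigenvalue of $\mathsf S$ is $\p_yu-|\p_y\beta|$. By \eqref{loc} we thus have $\mathsf S\ge c_0-C\vartheta^2$ everywhere. Moreover $[\mathsf S,\omega]=\co(\omega/\rho)=\co(1)$. Together with \eqref{tail}, this gives
\[
\langle\mathsf S\omega^2W\bz,W\bz\rangle\ge c_0\|\omega W\bz\|^2-C_KE-CE^{1/2}\|\omega W\bz\| .
\]
On the right side of \eqref{sys} we use \eqref{Hest}, \eqref{tail} and the identity $\langle W\kappa^2P,WR\rangle=\langle\rho WP,\omega WR\rangle$. The result is
\begin{align*}
\frac12\frac{dE}{dt}+\|\p_yWP\|^2+c_0K\|\omega W\bz\|^2
&\le\mathcal D^{1/2}\big(C\|\omega W\bz\|+C_K\|\rho^{-1}\cl\chi\|\big)\\
&\quad+C_K\big(E+E^{1/2}\|\omega W\bz\|\big).
\end{align*}
By \eqref{s1}, $\|\p_yWP\|^2\ge\frac12\mathcal D-\frac12\|\omega W\bz\|^2$. The constant $C$ does not depend on $K$. So Young's inequality yields \eqref{in1} once $c_0K\ge2C^2+2$. We now fix such a $K$.

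\textbf{Step IV. The remaining bounds.} The energy $E$ is equivalent to $\|\kappa(P,Q_1,Q_2)\|^2+\|\kappa^3G\|^2$, and
\[
\chi=AG,\qquad D\chi=AP-D^\sharp G,\qquad Z_j\chi=AQ_j-Z_j^\sharp G .
\]
These identities and \eqref{s1} give \eqref{in2}. They give \eqref{in4} with $g_1=Q_1$ and $g_0=\kappa Q_1-Z_1^\sharp G$. Finally, $\rho\le2\kappa^3$ implies $\rho\le\delta\kappa\rho+2\delta^{-3}$ for every $\delta>0$, and \eqref{in3} follows.
\end{proof}

The reflection $y\mapsto-y$ preserves the form of $\cl$. So the lemma also holds with $-\p_yu$ in place of $\p_yu$ in \eqref{loc}.

\subsection{$L^2$-estimate on the whole domain}

We return to the variables $(\xi,\theta)$.

\begin{prop}\label{Plin}
Let $X$ be admissible on $[0,t_1]$, let $0\le\ep\le1$, and let the vector field $a$ be bounded in $C^r$. Suppose that $\chi,\chi_t\in\ch^4$, $\chi|_{\theta=0}=0$, and
\[
\cl\chi=a\cdot\nabla\chi+F_0+NF_1 .
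\]
Put $f(t)=\|\chi(0)\|_{H^1}^2+\|\chi_t(0)\|^2+\|(F_0,F_1)\|_{0,t}^2$. Then for $t\le t_1$ and every $\delta>0$,
\begin{equation}\label{lin}
\|\chi(t)\|^2\le Cf(t),\qquad \|\chi_t\|_{0,t}^2\le\delta f(t)+C_\delta\int_0^tf(s)\,ds .
\end{equation}
The constants are independent of $\ep$.
\end{prop}

\begin{proof}
Put $\chi_\iota=\varphi_\iota\chi$ for $\iota\in\{0,+,-\}$. The cutoffs do not depend on $t$. The commutators $[Z_j^2,\varphi_\iota]$ and $[N\Gamma,\varphi_\iota]$ are first order spatial operators, and
\[
[N^2,\varphi_\iota]\chi_t=2N\big((N\varphi_\iota)\chi_t\big)-(N^2\varphi_\iota)\chi_t .
\]
Hence
\begin{equation}\label{cut}
\cl\chi_\iota=a_\iota\cdot\nabla\chi+F_{0,\iota}+NF_{1,\iota},\qquad
\|(F_{0,\iota},F_{1,\iota})\|\le C\big(\|(F_0,F_1)\|+\|\chi\|+\|\chi_t\|\big),
\end{equation}
where $a_\iota$, $F_{0,\iota}$ and $F_{1,\iota}$ are supported in $\supp\varphi_\iota$.

The map $\Phi$ of Section 2 is defined for every admissible $X$, and it preserves $L^2$ norms up to constants. It transforms $\p_t$, $N$ and $\Gamma$ into $D$, $\p_y$ and $D'$, with $u=X_t$ and $\beta=(ZX,\ep X_\xi)$. Multiply the Eulerian coefficients of $D$, $Z_1$, $Z_2$ by a cutoff equal to $1$ on $\Phi(\mathcal K_\pm)$. By \eqref{adm} and $[\p_t,Z_j]=0$, Lemma \ref{Lin} or its reflected version applies to $\chi_\pm$. We use the same $K$ for both signs and call the resulting functions $E_\pm$ and $\mathcal D_\pm$. Further define
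\[
E_0=\|\p_t\chi_0\|^2+\sum_j\|Z_j\chi_0\|^2+\|N\chi_0\|^2+\|\chi_0\|^2,
\]
and put $\mathcal E=E_0+E_++E_-$ and $\mathcal D=\mathcal D_++\mathcal D_-$.

The determinant of the pair $(Z,N)$ is $J\,ZX$. By \eqref{adm}, on $\supp\varphi_0$ the fields $\p_\xi$ and $\p_\theta$ are combinations of $Z$ and $N$ with bounded Lipschitz coefficients. Thus $\|\nabla\chi_0\|^2\le CE_0$. By \eqref{in2} and \eqref{in3},
\begin{equation}\label{ctrl}
\|\chi\|^2\le C\mathcal E,\qquad \|\chi_t\|^2\le\delta\mathcal D+C_\delta\mathcal E .
\end{equation}
Write $\mathcal N=\mathcal E+\|\chi_t\|^2+\|(F_0,F_1)\|^2$.

On $\supp\varphi_\pm$ we have $\chi=\chi_\pm+\chi_0$. Multiplication by the coefficients of $a_\pm$ is $\co(1)$, so \eqref{in2} gives $\|\rho^{-1}(a_\pm\cdot\nabla\chi)\|^2\le C(E_\pm+E_0)$. Since $\rho^{-1}$ and $\rho^{-1}\p_y$ are bounded on $L^2$, it follows from \eqref{cut} that
\begin{equation}\label{srcpm}
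\|\rho^{-1}\cl\chi_\pm\|^2\le C\mathcal N .
\end{equation}

For $\chi_0$, write $a_0\cdot\nabla\chi=a'Z\chi+a''N\chi$ with Lipschitz functions $a'$ and $a''$. Here $Z\chi=Z\chi_0+Z\chi_++Z\chi_-$. By \eqref{in4}, each of $Z\chi_\pm$ has the form $g_0+Ng_1$ with $\|(g_0,g_1)\|^2\le C\mathcal E$. Commuting $a'$ and $a''$ with $N$, and using $\|\Gamma\chi_0\|^2\le CE_0$, we obtain
\[
(\p_t^2-Z_1^2-Z_2^2-N^2\p_t)\chi_0=\tilde F_0+N\tilde F_1,\qquad \|(\tilde F_0,\tilde F_1)\|^2\le C\mathcal N .
\]
Multiply by $\p_t\chi_0$, which vanishes on the wall, and integrate by parts. The fields $Z_j$ and $N$ have bounded divergence, and $\p_tN\chi_0=N\p_t\chi_0-\Gamma\chi_0$. We get
\begin{equation}\label{out}
\frac{dE_0}{dt}+\|N\p_t\chi_0\|^2\le C\mathcal N .
\end{equation}

Now \eqref{in1}, \eqref{srcpm} and \eqref{out} give $\frac{d\mathcal E}{dt}+\frac12\mathcal D\le C\mathcal N$. The term $\|\chi_t\|^2$ in $\mathcal N$ is absorbed by \eqref{ctrl} with $\delta$ small. Gronwall's inequality and \eqref{in2} then yield
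\[
\mathcal E(t)+\int_0^t\mathcal D\,ds\le Cf(t).
\]
Inserting this in \eqref{ctrl} proves \eqref{lin}.
\end{proof}

\subsection{Estimates on tangential derivatives}

In the next two lemmas, $w$ solves \eqref{reg} and satisfies \eqref{boot}, and $X=X^a+w$. The constants $C$ are independent of $\ep$ and $\nu$.

\begin{lem}\label{Ltan}
For $l\in\{m,m+2\}$, the function $\chi=\p_\xi^lw$ satisfies
\[
\cl\chi=\nu\chi_{t\xi\xi}+a\cdot\nabla\chi+F_0+NF_1,\qquad \|a\|_{C^r}\le C,\qquad\|(F_0,F_1)\|_{0,t}\le C(1+\|w_t\|_{l,t}).
\]
\end{lem}

\begin{proof}
Apply $\p_\xi^l$ to \eqref{reg2}. We put $\p_\xi^l\cf(X^a)$ into $F_0$, together with every term whose $w$ and $w_t$ factors all have order at most $l$. This is allowed by the observation on products. In each remaining term, at least $l-1$ of the new derivatives fall on a single factor $w$ or $w_t$.

If all $l$ of them do, then by \eqref{dC} we obtain $\cl\chi-\nu\chi_{t\xi\xi}-J\{\chi,NX_t\}$. The bracket is of the form $a\cdot\nabla\chi$.

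Suppose that exactly $l-1$ of them do, and put $\tilde w=\p_\xi^{l-1}w$ and $\dot N=[\p_\xi,N]$. The terms containing second derivatives of $\tilde w_t$ come from a multiple of
\[
(N\dot N+\dot NN)\tilde w_t=2N(\dot N\tilde w_t)+[\dot N,N]\tilde w_t .
\]
This has the form $NF_1+F_0$, because $\nabla\tilde w_t$ has order $l$. The other terms are second spatial derivatives of $\tilde w$, with coefficients that involve at most three derivatives of $X$ and $X_t$. The derivatives $\p_\xi^2\tilde w$ and $\p_\xi\p_\theta\tilde w$ are components of $\nabla\chi$. For the last one we use
\[
\p_\theta^2\tilde w=\frac1{JX_\xi}N\p_\theta\tilde w+\frac{X_\theta}{X_\xi}\p_\theta\chi
\]
and commute the coefficient with $N$. Since $\p_\theta\tilde w$ has order $l$, this gives terms of the stated form.
\end{proof}

\subsection{Estimates on normal and time derivatives}

\begin{lem}\label{Lnor}
For even $l$ with $2\le l\le m+4$,
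\begin{equation}\label{nor}
\|w_t\|_{l,t}\le C\big(1+\|w\|_{l,t}+\|\p_\xi^lw_t\|_{0,t}\big).
\end{equation}
Moreover $\|w_t\|_{l,t}\le C_\nu(1+\|w\|_{l,t})$.
\end{lem}

\begin{proof}
Rewrite \eqref{reg2} as
\begin{equation}\label{reg3}
(\p_t-N^2-\p_\xi^2)w_t=g-(1-\nu)\p_\xi^2w_t .
\end{equation}
The operator $N^2+\p_\xi^2$ is elliptic uniformly in $\nu$, and $\|g\|_{l-2,t}\le C(1+\|w\|_{l,t})$. For $l=2$, \eqref{nor} follows from \eqref{par}.

Let $l\ge4$ and $\mathcal R=1+\|w\|_{l,t}+\|w_t\|_{l-1,t}$. Apply $\p_t^j\p_\xi^i$ with $2j+i=l-2$ to \eqref{reg3}. This preserves the zero initial and boundary values, and the commutator with $N^2$ is bounded in $L^2$ by $C\mathcal R$. Therefore \eqref{par} gives
\[
\|\p_t^j\p_\xi^iw_t\|_{2,t}\le C\big(\|\p_t^j\p_\xi^{i+2}w_t\|_{0,t}+\mathcal R\big).
\]
The left side controls $\p_t^{j+1}\p_\xi^iw_t$, which is the term on the right side for the pair $(j+1,i-2)$. We use induction on $j$. Since $l$ is even, it shows that every derivative of $w_t$ of order $l$ with $\gamma_2\le2$ is bounded by $C(\|\p_\xi^lw_t\|_{0,t}+\mathcal R)$.

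Next solve \eqref{reg3} for $\p_\theta^2w_t$, whose coefficient is $-(JX_\xi)^2$, and apply $\p^\gamma$ with $|\gamma|=l-2$. Up to $C\mathcal R$, this bounds $\p_\theta^2\p^\gamma w_t$ by derivatives of order $l$ that contain fewer $\p_\theta$. Induction on $\gamma_2$ gives
\[
\|w_t\|_{l,t}\le C(\|\p_\xi^lw_t\|_{0,t}+\mathcal R).
\]
A derivative of odd order $l-1$ contains a spatial derivative. So interpolation in space gives $\|w_t\|_{l-1,t}\le\delta\|w_t\|_{l,t}+C_\delta\|w_t\|_{l-2,t}$. Also $\|\p_\xi^{l-2}w_t\|\le C\|\p_\xi^lw_t\|$ by periodicity. Now \eqref{nor} follows by induction on $l$.

The last assertion is proved in the same way from \eqref{reg2}, which has no term $\p_\xi^2w_t$ on its right side.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{Sproof}

\textbf{Existence.} Put $y_l(t)=\|w_t\|_{l,t}^2$. By the last assertion of Lemma \ref{Lnor}, \eqref{emb} and Gronwall's inequality, $y_{m+4}$ stays bounded while \eqref{boot} holds. So the solution of \eqref{reg} exists as long as \eqref{boot} holds. On that interval, \eqref{nor} and \eqref{emb} give
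\begin{equation}\label{y}
y_l(t)\le C\Big(1+\int_0^ty_l\,ds+\|\p_\xi^lw_t\|_{0,t}^2\Big),\qquad l\in\{m,m+2\}.
\end{equation}

First take $l=m+2$ and $\chi=\p_\xi^lw$. The fields $Z_2=\ep\p_\xi$ and $N$ span everywhere. Hence the energy $E_0$, formed with $\chi$ instead of $\chi_0$, dominates $c\ep^2\|\nabla\chi\|^2$. Multiply the equation in Lemma \ref{Ltan} by $\chi_t$, as in the proof of \eqref{out}. The term containing $\nu$ has a favourable sign, and we obtain
\[
\|\chi_t(t)\|^2\le C_\ep\|(F_0,F_1)\|_{0,t}^2\le C_\ep(1+y_{m+2}(t)).
\]
Together with \eqref{y} and Gronwall's inequality, this gives $y_{m+2}\le C_\ep$, with a constant independent of $\nu$. We choose $\nu\le\ep$ so small that $\nu^2C_\ep\le1$.

Now take $l=m$ and $\chi=\p_\xi^mw$. By the choice of $\nu$ we have $\|\nu\chi_{t\xi\xi}\|_{0,t}\le1$, so this term can be included in $F_0$. Proposition \ref{Plin} applies with $f\le C(1+y_m)$ and gives
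\[
\|\p_\xi^mw_t\|_{0,t}^2\le C\delta\,y_m(t)+C_\delta\Big(1+\int_0^ty_m\,ds\Big).
\]
Insert this in \eqref{y} with $\delta$ small. Gronwall's inequality yields $y_m\le C_*$, where $C_*$ is independent of $\ep$.

By \eqref{emb}, $|w_t|_{m-4,t}\le C\sqrt{tC_*}$. This is at most $1/2$ for $t\le T$, where $T\in(0,T_1]$ does not depend on $\ep$. By continuity, \eqref{boot} holds on $[0,T]$. As $\ep\to0$, a subsequence of $w_t$ converges weakly in $\ch^m(\Omega_T)$ and locally in $C^2$. The limit gives a solution of \eqref{X} with $X_t-\Xi_t\in\ch^m$, and it satisfies \eqref{adm} with a margin.

\textbf{Uniqueness.} Let $X$ be this solution and let $\tilde X$ be another one in the same class. Put $\chi=X-\tilde X$ and $\bar X=(X+\tilde X)/2$. Since $\mathcal C$ is cubic,
\[
\mathcal C(X)-\mathcal C(\tilde X)=\mathcal C'(\bar X)\chi+\tfrac14\mathcal C(\chi),\qquad \mathcal C(\chi)=J\{\chi,N_\chi\chi_t\}.
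\]
We regard $\mathcal C(\chi)$ as a term $a\cdot\nabla\chi$, with $a$ bounded in $C^r$. Form $\cl$ with $\bar X$ and $\ep=0$. By \eqref{dC},
\[
\cl\chi=a\cdot\nabla\chi+F_0,\qquad |F_0|\le C|\chi| .
\]
Suppose that $\chi=0$ on $[0,t_1]$, where $0\le t_1<T$. Then $\chi_t$ also vanishes there, and $\bar X$ is admissible on a longer interval. On that interval \eqref{lin} gives $\|\chi(t)\|^2\le C\int_0^t\|\chi\|^2ds$, so $\chi=0$. It follows that $\chi=0$ on $[0,T]$.

\textbf{The case $m=\infty$.} Use Borel's lemma to choose one function $X^a$ that has the properties above for every $m$. Let $T$ be the time obtained for $m_0$. Suppose that, for some even $m\ge m_0$, $y_m(T)$ is bounded independently of $\ep$ whenever $\nu\le\nu_m(\ep)$. Then $|w_t|_{m-4,T}$ is bounded. The estimates for the index $m+2$ need only admissibility and a bound on $|w_t|_{\max(m_0-4,\,m/2+4),T}$, and $m/2+4\le m-4$. They therefore bound $y_{m+2}(T)$ for $\nu\le\nu_{m+2}(\ep)$, with the same $T$. A diagonal choice of $(\ep,\nu)\to0$ gives a solution in every $\ch^m(\Omega_T)$. \qed

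\subsection{Proof of Theorem \ref{T1}}

Take the solution $X$ of Theorem \ref{T3} with $m=\infty$. By Section 2, formula \eqref{back} defines a smooth solution of \eqref{BL}. It is unique among the solutions whose flow satisfies $X_t-\Xi_t\in\ch^{m_0}$. By \eqref{adm}, $b_1\circ\Phi=ZX$ can vanish only at points of $\mathcal K_+\cup\mathcal K_-$. At those points
\[
|\p_yu|-|\p_yb_1|=|NX_t|-|NZX|\ge c_0 .
\]
Together with \eqref{Xi}, this shows that \eqref{H1} and \eqref{H2} persist. \qed

\section{Linear ill-posedness}

In this section we prove Theorem \ref{T2}. Write $D_k=\p_t+iku_s$ and, on functions of $(t,y)$, use primes for $\p_y$. Given $\chi(t,y)$, define
\begin{equation}\label{disp}
\Psi=-ik\int_0^y\chi\,dy',\qquad u=D_k\chi-u_s'\Psi,\qquad v=D_k\Psi,\qquad b_1=-(b_s\Psi)',\qquad b_2=ikb_s\Psi .
\end{equation}
The second equation of \eqref{LIN} and the formulas for $v$ and $b_2$ then hold identically. Using $\p_tu_s'=u_s'''$, we find
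\begin{gather*}
D_ku+vu_s'=D_k^2\chi-u_s'''\Psi,\qquad ikb_sb_1+b_2b_s'=-k^2b_s^2\chi,\\
u''=(D_k\chi)''-u_s'''\Psi+2iku_s''\chi+iku_s'\chi' .
\end{gather*}
So the left side of the first equation of \eqref{LIN} equals
\begin{equation}\label{Lk}
\cl_k\chi=D_k^2\chi+k^2b_s^2\chi-(D_k\chi)''-iku_s'\chi'-2iku_s''\chi .
\end{equation}

Assume \eqref{H3}. Put $\gamma=U_s'(a)$, $\beta=b_s'(a)/\gamma$ and $q=\beta^2-1>0$. For $k\gamma>0$ we rescale by
\[
h=(k\gamma)^{-1/3},\qquad y=a+hz,\qquad t=h^2\tau,\qquad \chi=e^{-ik\int_0^tu_s(t',a)\,dt'}\,\tilde\chi(\tau,z).
\]
Then $h^2D_k$ acts on $\tilde\chi$ as $\p_\tau+i(\gamma h)^{-1}\big(u_s(h^2\tau,a+hz)-u_s(h^2\tau,a)\big)$. By Taylor's formula, $h^4\cl_k$ has an expansion $\cm_0+h\cm_1+h^2\cm_2+\cdots$. Each $\cm_i$ is a differential operator in $(\tau,z)$ with polynomial coefficients, and
\[
\cm_0=(\p_\tau+iz)^2+\beta^2z^2-\p_z^2(\p_\tau+iz)-i\p_z .
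\]

\begin{lem}\label{Lmode}
There exist $\lambda>0$, a linear space $\mathcal A$ of Schwartz functions of $z$ that is invariant under $z$ and $\p_z$, and $f_0\in\mathcal A\setminus\{0\}$, with the following properties. First, $\cm_0(e^{\lambda\tau}f_0)=0$. Second, $\cm_0$ maps $e^{\lambda\tau}\mathcal A[\tau]$ onto itself, where $\mathcal A[\tau]$ denotes the polynomials in $\tau$ with coefficients in $\mathcal A$.
\end{lem}

\begin{proof}
Replace $\p_\tau$ by $\lambda\ge0$ and take the Fourier transform in $z$, so that $iz\mapsto-\p_\eta$ and $\p_z\mapsto i\eta$. The operator $\cm_0$ becomes
\[
M(\lambda)=-q\p_\eta^2-(2\lambda+\eta^2)\p_\eta+\lambda^2+\lambda\eta^2+\eta .
\]
With $\Pi=(2\lambda\eta+\eta^3/3)/(2q)$ we have
\[
e^{\Pi}M(\lambda)e^{-\Pi}=-q\p_\eta^2+V_\lambda,\qquad V_\lambda=q(\p_\eta\Pi)^2+\lambda^2+\lambda\eta^2+2\eta .
\]
This Schr\"odinger operator is self-adjoint with compact resolvent. Its lowest eigenvalue $e(\lambda)$ is simple and depends continuously on $\lambda$. For $\lambda>0$ we have $e(\lambda)\ge\lambda^2-1/\lambda$.

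For $\lambda=0$, the scaling $\eta=q^{1/3}\tilde\eta$ turns the operator into $q^{1/3}(-\p_{\tilde\eta}^2+\tilde\eta^4/4+2\tilde\eta)$. Test it with the square root of the normal density of mean $-1$ and variance $1/3$. The kinetic energy is $3/4$ and the fourth moment is $10/3$, so
\[
q^{-1/3}e(0)\le\frac34+\frac56-2=-\frac5{12}<0 .
\]
Hence $e(\lambda)=0$ for some $\lambda>0$. Fix this $\lambda$, and let $g_0$ be a real ground state.

Let $\mathcal G$ be the space of functions $g$ such that $(1+|\eta|)^ne^{|\Pi|}\p_\eta^jg\in L^2$ for all $n$ and $j$. We claim that if $g$ lies in the domain of the operator and $r_0=(-q\p_\eta^2+V_\lambda)g\in\mathcal G$, then $g\in\mathcal G$. For bounded Lipschitz $\varphi$ we have Agmon's identity
\[
\int q|\p_\eta(e^{\varphi}g)|^2+\big(V_\lambda-q(\p_\eta\varphi)^2\big)e^{2\varphi}|g|^2\,d\eta=\operatorname{Re}\int e^{2\varphi}r_0\bar g\,d\eta .
\]
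Take $\varphi=\min\big(|\Pi|+n\log(1+|\eta|),\,n'\big)$. Then $V_\lambda-q(\p_\eta\varphi)^2\ge\lambda\eta^2/2-C_n$, uniformly in $n'$. Letting $n'\to\infty$ gives the required bounds on $g$ and $\p_\eta g$. The equation gives those on higher derivatives, which proves the claim. In particular $g_0\in\mathcal G$.

Let $\mathcal A$ be the inverse Fourier transform of $e^{-\Pi}\mathcal G$, and let $\hat f_0=e^{-\Pi}g_0$. The space $\mathcal A$ consists of Schwartz functions and is invariant under $z$ and $\p_z$. By the claim and the Fredholm alternative, the range of $M(\lambda)$ on $e^{-\Pi}\mathcal G$ is the kernel of the functional $\hat f\mapsto\int e^\Pi\hat fg_0$. The derivative $\dot M=\p_\lambda M=2\lambda+\eta^2-2\p_\eta$ satisfies
\[
\int e^{\Pi}(\dot M\hat f_0)\,g_0\,d\eta=\int(2\lambda+\eta^2+2\p_\eta\Pi)\,g_0^2\,d\eta>0 .
\]
Thus for each $f_*\in\mathcal A$ and $n\ge0$ there are $c\in\mathbb C$ and $f\in\mathcal A$ with $c(n+1)\dot M\hat f_0+M(\lambda)\hat f=\hat f_*$. On the Fourier side, $e^{-\lambda\tau}\cm_0e^{\lambda\tau}=M(\lambda)+\dot M\p_\tau+\p_\tau^2$. This operator sends $c\tau^{n+1}\hat f_0+\tau^n\hat f$ to $\tau^n\hat f_*$ plus a polynomial of lower degree. Surjectivity follows by induction on $n$.
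\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\sigma=\frac12\lambda|\gamma|^{2/3}$, and suppose that \eqref{ILL} fails for some $\delta$, $\mu$ and $j$. Then for $k\gamma>0$,
\begin{equation}\label{contra}
\|\mathcal T_k(t,s)\|_j\le Ch^{-3\mu}e^{\lambda(t-s)/(2h^2)},\qquad 0\le s\le t\le\delta .
\end{equation}
Fix an integer $n>3\mu+j+5$, and put $\tau_h=2\lambda^{-1}(3\mu+j+4)|\log h|$. For small $h$ we have $h^2\tau_h\le\delta$.

Let $\tilde\chi_0=e^{\lambda\tau}f_0$. By Lemma \ref{Lmode} we can solve successively
\[
\cm_0\tilde\chi_i=-\sum_{l=1}^i\cm_l\tilde\chi_{i-l},\qquad \tilde\chi_i\in e^{\lambda\tau}\mathcal A[\tau],\qquad 1\le i<n .
\]
Set $\tilde\chi=\vartheta(hz)\sum_{i<n}h^i\tilde\chi_i$, where the smooth cutoff $\vartheta$ equals $1$ near $0$ and is supported in $(-a/2,a/2)$. The profiles are Schwartz functions of $z$. So the cutoff creates errors smaller than any power of $h$, and the polynomial growth of the Taylor remainders in $z$ is harmless. For $0\le\tau\le\tau_h$ and small $h$ we obtain
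\[
\|\cl_k\chi\|_{W^{j,\infty}_\alpha}\le Ch^{n-4-j}(1+\tau)^Ce^{\lambda\tau}\le h^{n-5-j}e^{\lambda\tau}.
\]

Let $\mathbf U=(u,b_1)$ be given by \eqref{disp}. It vanishes near $y=0$ and solves \eqref{LIN} with the source $(\cl_k\chi,0)$. Above the support of $\chi$ it equals $-(u_s',b_s')\Psi$, with $\Psi$ independent of $y$. Hence $\|\mathbf U(0)\|_{W_\alpha^{j,\infty}}\le Ch^{-3-j}$. Uniformly for bounded $z$ and $\tau\le\tau_h$, we have
\[
|b_1|=|\beta|h^{-2}e^{\lambda\tau}\Big|\p_z\Big(z\int_{-\infty}^zf_0\,dz'\Big)+o(1)\Big|\qquad\text{as }h\to0 .
\]
The leading profile is not identically zero, because $f_0\ne0$. Therefore $\|\mathbf U(h^2\tau)\|_{L^2}\ge e^{\lambda\tau}$ for small $h$. Duhamel's formula at time $h^2\tau_h$ and \eqref{contra} now give
\[
e^{\lambda\tau_h}\le Ch^{-3\mu-3-j}e^{\lambda\tau_h/2}+Ch^{n-3\mu-5-j}e^{\lambda\tau_h}.
\]
By the choice of $n$ and $\tau_h$, the right side is $o(e^{\lambda\tau_h})$ as $h\to0$. This contradiction proves \eqref{ILL}.

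It remains to prove \eqref{UP}. Take a solution of \eqref{LIN} whose data at time $s$ have norm $1$ in $W^{0,\infty}_\alpha$. The flux $\psi=\int_0^yb_1\,dy'$ satisfies $D_k\psi+b_sv=0$. Define $\Psi$, $\tilde\psi$ and $\chi$ by
\[
D_k\Psi=v,\quad\Psi(s)=0,\qquad D_k\tilde\psi=0,\quad\tilde\psi(s)=\psi(s),\qquad \Psi'=-ik\chi .
\]
Then $u=D_k\chi-u_s'\Psi$ and $b_1=\tilde\psi'-(b_s\Psi)'$. The computation that led to \eqref{Lk} gives
\[
\cl_k\chi=ik(b_s\tilde\psi'-b_s'\tilde\psi),\qquad D_k\chi|_{y=0}=0 .
\]
The right side has $L^2$ norm at most $Ck^2$. Put
\[
E=\|D_k\chi\|^2+k^2\|b_s\chi\|^2+|k|^{4/3}\|\chi\|^2,
\]
so that $E(s)\le C$. Take the real $L^2$ product of the equation with $D_k\chi$, and integrate by parts in the terms containing $(D_k\chi)''$ and $\chi'$. This gives
\[
\frac{dE}{dt}+2\|(D_k\chi)'\|^2\le C|k|\,\|\chi\|\,\|(D_k\chi)'\|+C|k|^{4/3}\|\chi\|\,\|D_k\chi\|+Ck^2\|D_k\chi\| .
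\]
Hence $\frac{dE}{dt}\le C|k|^{2/3}E+Ck^4$. Finally $|\Psi|\le|k|\sqrt y\,\|\chi\|$ and $\|\tilde\psi'\|\le C|k|$, so $\|(u,b_1)\|\le C|k|(1+E^{1/2})$. Gronwall's inequality yields \eqref{UP}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{Lcom}}

Up to a normalizing constant, the operators $a$, $[\mathfrak m,a]$ and $[\mathfrak m,a]+i\nabla a\cdot\nabla\mathfrak m$ act on Fourier transforms through kernels of the form $\hat a(\zeta-\zeta')\,\mathfrak k(\zeta,\zeta')$. The factor $\mathfrak k$ is, respectively,
\[
1,\qquad \mathfrak m(\zeta)-\mathfrak m(\zeta'),\qquad \mathfrak m(\zeta)-\mathfrak m(\zeta')-(\zeta-\zeta')\cdot\nabla\mathfrak m(\zeta').
\]
Take $\varpi=1$ in the first case. By Taylor's formula and the definition of a weight, in all three cases
\[
\frac{\varpi'(\zeta)\,|\mathfrak k(\zeta,\zeta')|}{\varpi'(\zeta')\,\varpi(\zeta')}\le C(1+|\zeta-\zeta'|)^{n+n'+2},
\]
where $n$ and $n'$ are the exponents of $\varpi$ and $\varpi'$. Young's inequality on $\mathbb Z\times\R$ bounds the corresponding $L^2$ operator norm by $C\|(1+|\zeta|)^{n+n'+2}\hat a\|_{L^1}$. This is at most $C\|a\|_{H^{n+n'+4}}$. \qed

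\end{document}
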